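\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\coef}{\operatorname{coef}}
\newcommand{\dl}{\mathcal{D}}
\newcommand{\nl}{\mathcal{N}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\zb}{\mathbb{Z}}
\newcommand{\qb}{\mathbb{Q}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\eb}{\mathbb{E}}
\newcommand{\ab}{\mathbb{A}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\pw}{\mathsf{p}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Refined floor diagrams and symmetric functions]{Refined floor diagrams relative to a conic and elementary symmetric functions}
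\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ding and Hu that refined counts of floor diagrams relative to a conic, in every genus, compute relative Gromov-Witten invariants with a Lambda class of the plane blown up at points of the conic. If fixed contacts with the conic are recorded by power sums, then on both sides a point of multiplicity $b$ acts as multiplication by the $b$-th elementary symmetric function. This reduces the theorem to the plane, and it also determines the contributions of the floors. The only Hodge integral that we quote is the multiple cover formula of Bryan and Pandharipande.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Floor diagrams turn the enumeration of curves on a surface into a count of weighted graphs. They go back to Brugall\'e and Mikhalkin \cite{bm}. Block and G\"ottsche \cite{bg} replaced the weights by quantum integers and obtained Laurent polynomials that refine the classical counts. Bousseau \cite{bou19,bou21} explained these polynomials in the toric case: with $q=e^{iu}$, they are generating series of Gromov-Witten invariants of all genera with a Lambda class insertion.

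To reach non-toric surfaces, Brugall\'e \cite{bru} introduced floor diagrams relative to a conic. They describe curves in the blow-up $X_k'$ of $\pb^2$ at $k$ points of a smooth conic $E$. The refined correspondence for these diagrams was proved by Arg\"uz and Bousseau \cite[Theorem 4.17]{ab} in genus zero, and by Ding and Hu \cite[Theorems 1.1 and 3.17]{dh} in arbitrary genus. The purpose of this paper is to give a simpler proof of the theorem of Ding and Hu.

\subsection*{Main results}

We prove the correspondence for all $k$, all genera and all tangency conditions.

\begin{theorem}[Theorem \ref{thm:main}]
After the substitution $q=e^{iu}$, and up to an explicit factor, the refined count $N_q^{\mu_1,\mu_2}(X_k',d,g')$ of floor diagrams of genus $g'$ equals the generating series over $g\geq g'$ of the genus $g$ invariants of $X_k'$ relative to $E$ with insertion $(-1)^{g-g'}\lambda_{g-g'}$.
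\end{theorem}

Record a fixed contact of order $w$ by the power sum $\pw_w$. Suitably normalized, the relative invariants of a class $d$ become a linear form $\langle\,\cdot\,\rangle_d$ on symmetric functions. If a point of the relative divisor is blown up, with exceptional curve $A$, then (Proposition \ref{prop:blowup})
\begin{equation}\label{eq:intro}
\langle f\rangle_{d-b[A]}=\langle \se_bf\rangle_d ,
\end{equation}
where $\se_b$ is the elementary symmetric function. We use this identity three times. It computes the floors of degree $1$, because a line has no double point. It computes the floors of degree $2$, because a blown-up ruled surface can be blown down in two ways. Finally it reduces the theorem to $k=0$, because floor diagrams obey the same rule: a point of multiplicity $b$ is a choice of $b$ distinct floors.

\subsection*{Relation with previous results}

The proof in \cite{dh} imports three computations. They are the multiple cover formula \cite[Theorem 5.1]{bp}, the invariants of lines \cite[Lemmas 4.12 and 4.13]{ab}, and the invariants of sections of Hirzebruch surfaces \cite[Theorem 4.4]{bou21}. The last one is the technical core of \cite{bou21}, where it is proved by an induction over a larger family of invariants of blown-up surfaces. We quote only the first computation, and we derive the other two from \eqref{eq:intro} in Proposition \ref{prop:floors}. The proof in \cite{dh} also studies limits of curves in order to discard multiple covers of the exceptional curves \cite[Proposition 3.7]{dh}, and it must carry the exceptional curves through the construction of the diagrams. Neither step occurs here.

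Several of our tools are borrowed. Trading a blow-up on the boundary for contact conditions is due to Gross, Pandharipande and Siebert \cite[Section 5]{gps}, and to Bousseau \cite{bou20,bou21} in the presence of Lambda classes. Identity \eqref{eq:intro} is a form of this trade, and the cancellation $\exp\log(1+x)=1+x$ in the induction of \cite{bou21} is the one-variable case of \eqref{eq:newton} below. Our two degenerations, put together, amount to the one of Arg\"uz and Bousseau \cite[Section 4]{ab}. Lemma \ref{lem:pencil} follows \cite[Section 3.4]{bou21}, and Section \ref{sec:plane} is the usual floor decomposition, as in \cite{bru,bou21,ab,dh}. Contact conditions are encoded in a Fock space in \cite{cp,bg2}, the ends of a diagram are counted separately from the rest in \cite{fm}, and elementary transformations are used to compare invariants in \cite{bou18}. Our contribution is to recognize multiplication by $\se_b$ on both sides of the correspondence, and to deduce from it both the floor contributions and the reduction to the plane. The applications in \cite{dh} to BPS polynomials and to a Caporaso-Harris formula are not discussed.

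\subsection*{Organization of the paper}

Section \ref{sec:floor} expresses the refined counts through symmetric functions. Section \ref{sec:gw} does the same for the relative invariants and proves the theorem. Appendix \ref{sec:app} contains an example.

\subsection*{Notations}

The $k\geq0$ blown-up points are distinct. We write $E_1,\dots,E_k$ for the exceptional curves of $X_k'$, $L$ for a general line, and $E$ also for the strict transform of the conic. A homology class keeps its name when it is pulled back to a blow-up.

A partition $\mu$ has sum $|\mu|$, length $l(\mu)$ and symmetry group $\aut(\mu)$. Products over $w\in\mu$ run over its entries, with repetitions. We put $q^{1/2}=e^{iu/2}$ and
\[
s_w=2\sin\frac{wu}{2}=(-i)(q^{\frac w2}-q^{-\frac w2}),\qquad [w]_q=\frac{s_w}{s_1}.
\]

Let $\Lambda$ be the ring of symmetric functions in $z_1,z_2,\dots$ over $\qb$. The products $\pw_\mu=\prod_{w\in\mu}\pw_w$ of the power sums $\pw_w=\sum_j z_j^w$ form a basis of $\Lambda$. The elementary functions $\se_1,\se_2,\dots$ generate $\Lambda$ as an algebra. We set $\se_0=1$, and $\se_b=0$ for $b<0$. Then, for all $b\in\zb$ (see \cite[Section I.2]{mac}),
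\begin{equation}\label{eq:newton}
\se_b=\sum_{|\rho|=b}\frac{1}{|\aut(\rho)|}\prod_{w\in\rho}\frac{(-1)^{w-1}}{w}\,\pw_w .
\end{equation}
Let $\epsilon:\Lambda\to\qb$ be evaluation at $(1,0,0,\dots)$. Thus $\epsilon(\pw_\mu)=\epsilon(\se_1)=1$, and $\epsilon(\se_b)=0$ for $b\geq2$.

\section{Floor diagrams and symmetric functions}\label{sec:floor}

In this section we fix $g'\geq0$, a class $d=a[L]-\sum_{i=1}^kb_i[E_i]$ with $a>0$, and ordered partitions $\mu_1,\mu_2$ with $|\mu_1|+|\mu_2|=d\cdot[E]=2a-\sum b_i$. We put $n=a-1+g'+l(\mu_2)$.

\subsection{Marked floor diagrams}

We restate the definitions of \cite[Section 3]{bru} and \cite[Section 2]{dh}. Consider a finite oriented graph whose edges have weights $w(e)\in\zb_{>0}$. A \emph{source} is a univalent vertex whose edge is outgoing, and that edge is an \emph{end}. The other vertices are \emph{floors} and the other edges are \emph{inner}. The \emph{divergence} of a vertex is its incoming weight minus its outgoing weight. The \emph{degree} of a floor is half its divergence.

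\begin{definition}
Such a graph $\dl$ is a \emph{floor diagram of genus $g'$ and degree $a$} if it is connected, has no oriented cycle and has first Betti number $g'$, every floor has degree $1$ or $2$, no edge leaves a floor of degree $1$, and the ends have total weight $2a$.
\end{definition}

\begin{definition}\label{def:marking}
Take disjoint sets $A_0=\{1,\dots,l(\mu_1)+n\}$ and $A_1,\dots,A_k$ with $|A_i|=b_i$. A \emph{$d$-marking of type $(\mu_1,\mu_2)$} of $\dl$ is an injection $m$ from their union to the set of vertices and edges of $\dl$ with the following properties.
\begin{enumerate}
\item No floor of degree $1$ is marked, and the marks from $A_0$ increase along oriented paths.
\item Of each source and its end, exactly one is marked.
\item The marks of the sources are $1,\dots,l(\mu_1)$ and the elements of $A_1,\dots,A_k$.
\item For each $i\geq1$, the sources in $m(A_i)$ are joined to distinct floors.
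\item For $j\leq l(\mu_1)$, the weight of the end at $m(j)$ is the $j$-th entry of $\mu_1$. The weights of the marked ends are the entries of $\mu_2$, in some order.
\end{enumerate}
Marked diagrams are taken up to isomorphism and up to permutations of each $A_i$ with $i\geq1$. There are none if some $b_i$ is negative.
\end{definition}

An end is \emph{fixed} if its source lies in $m(A_0)$, \emph{free} if the end itself is marked, and \emph{additional} otherwise. The $\sum b_i$ additional ends have total weight $\sum b_i$, so each has weight $1$. Suppose that $\dl$ has $V_j$ floors of degree $j$ and $I$ inner edges. Then $a=V_1+2V_2$ and $g'=I-V_1-V_2+1$, which gives
\begin{equation}\label{eq:count}
n=V_2+I+l(\mu_2),\qquad n+g'-1=2I+l(\mu_2)-V_1.
\end{equation}
In particular, $m$ maps the last $n$ elements of $A_0$ bijectively onto the floors of degree $2$, the inner edges and the free ends.

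\subsection{Refined counts as values of a linear form}

\begin{definition}
The \emph{refined count} $N_q^{\mu_1,\mu_2}(X_k',d,g')$ is the sum of
\[
\mult_q(\dl,m)=\prod_{w\in\mu_1}\frac{[w]_q}{w}\prod_{w\in\mu_2}[w]_q\prod_{e\text{ inner}}[w(e)]_q^2
\]
over the $d$-marked floor diagrams of genus $g'$ and type $(\mu_1,\mu_2)$.
\end{definition}

Delete from a marked diagram its fixed and additional ends, together with their sources. Remember which vertices are floors, their degrees, and the order of the $n$ remaining marks. We call the result a \emph{skeleton}. The total weight $\delta_\Sigma(v)$ deleted at a floor $v$ depends only on the skeleton $\Sigma$: it is twice the degree of $v$ minus the divergence of $v$ in $\Sigma$. For $f\in\Lambda$, use one variable $z_v$ for each floor, and let $\coef_{\delta_\Sigma}(f)$ be the coefficient of $\prod_vz_v^{\delta_\Sigma(v)}$ in $f$. Define
\[
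\Phi(f)=\prod_{w\in\mu_2}[w]_q\;\sum_\Sigma\coef_{\delta_\Sigma}(f)\prod_{e\text{ inner}}[w(e)]_q^2 .
\]
The sum is over the finitely many skeleta that arise, for the given $a$, $g'$ and $\mu_2$, from any choice of $k$, $b_1,\dots,b_k$ and $\mu_1$. So the linear form $\Phi$ depends only on $(a,g',\mu_2)$.

\begin{lemma}\label{lem:comb}
We have $\displaystyle N_q^{\mu_1,\mu_2}(X_k',d,g')=\Phi(\pw_{\mu_1}\se_{b_1}\cdots\se_{b_k})\prod_{w\in\mu_1}\frac{[w]_q}{w}$.
\end{lemma}

\begin{proof}
To build a marked diagram with skeleton $\Sigma$, one chooses a floor for each entry $w$ of $\mu_1$ and a set of $b_i$ floors for each $i$. The only constraint is that each floor $v$ receives total weight $\delta_\Sigma(v)$. The generating functions of these choices are $\pw_w$ and $\se_{b_i}$. Different choices give different marked diagrams, because $\Sigma$ is connected and all its edges are marked and oriented, so that it has no non-trivial automorphism. Hence there are $\coef_{\delta_\Sigma}(\pw_{\mu_1}\se_{b_1}\cdots\se_{b_k})$ such diagrams.
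\end{proof}

\section{The correspondence from degeneration}\label{sec:gw}

\subsection{Relative Gromov-Witten invariants}

A \emph{pair} $X|Z$ consists of a smooth projective rational surface $X$ and a disjoint union $Z\subset X$ of smooth rational curves. We put $\kappa(d)=-(K_X+[Z])\cdot d$. A \emph{contact} is a relative marked point with a prescribed component of $Z$ and a prescribed order. It is declared to be either \emph{fixed} or \emph{free}.

Take a class $d\neq0$ and a list $\mathbf c$ of $l$ labeled contacts, of which $r$ are free. Let $\overline M_g$ be the moduli space \cite{li} of connected relative stable maps of genus $g$ and class $d$, with contacts $\mathbf c$ and $n$ interior marked points. It is empty unless the orders on each component $C$ of $Z$ add up to $d\cdot[C]$. Let $\eb$ be the Hodge bundle, so that $c(\eb^\vee)=\sum_j(-1)^j\lambda_j$. Define
\[
W=W^{X|Z}_{d,n}(\mathbf c)=\sum_{g\geq0}u^{2g-2+l+\kappa(d)}\int_{[\overline M_g]^{vir}}c(\eb^\vee)\prod_{j=1}^nev_j^*(pt)\prod_{y\text{ fixed}}ev_y^*(pt),
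\]
where $ev_j$ takes values in $X$ and $ev_y$ in a component of $Z$. We call these $n+l-r$ insertions the \emph{point conditions}. The virtual dimension is $\kappa(d)+g-1+n+l$, so only $\lambda_{g-g'}$ contributes, where $g'=n+1-\kappa(d)-r$. Since $\eb$ has rank $g$,
\begin{equation}\label{eq:dim}
W\neq0\quad\Longrightarrow\quad\kappa(d)+r\leq n+1 .
\end{equation}

For $X_k'|E$ we have $\kappa(d)=d\cdot[L]$. Take fixed contacts of orders $\mu_1$ and free contacts of orders $\mu_2$. The invariant $N_{g,d,n}^{X_k'|E}(g-g',\mu_1,\mu_2)$ of \cite{dh} is the genus $g$ integral above divided by $|\aut(\mu_2)|$. Therefore
\begin{equation}\label{eq:WN}
W^{X_k'|E}_{d,n}(\mu_1,\mu_2)=|\aut(\mu_2)|\,u^{d\cdot[L]}\sum_{g\geq g'}N_{g,d,n}^{X_k'|E}(g-g',\mu_1,\mu_2)\,u^{2g-2+l(\mu_1)+l(\mu_2)}.
\end{equation}

We use the following three published results.

\smallskip
\noindent\textbf{(a) The degeneration formula} \cite{li,lr}.
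Let $X|Z$ be the general fiber of a projective family over $\ab^1$ with smooth total space. Suppose that the special fiber is a chain of smooth rational surfaces meeting transversally along smooth rational curves, and that $Z$ extends to a divisor which is smooth over $\ab^1$ and avoids these curves. Suppose also that $H_2(X)$ injects into the homology of the total space. Regard each component as a pair, relative to the double curves and the limit of $Z$. Assign each of the $n$ points to a component. Then
\begin{equation}\label{eq:deg}
W^{X|Z}_{d,n}(\mathbf c)=\sum_\Gamma\frac{\prod_{e}w(e)}{|\aut(\Gamma)|}\prod_vW_v .
\end{equation}
The sum is over the isomorphism classes of connected graphs $\Gamma$ with the following data.
\begin{itemize}
\item Each vertex $v$ carries a component, a non-zero class on it, and some of the points assigned to it. The classes add up to $d$, and each point is used once.
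\item The legs of $\Gamma$ are the contacts in $\mathbf c$. They are not counted as edges.
\item Each edge $e$ joins vertices on adjacent components and gives each of them a contact of order $w(e)$ with the double curve. One of these two contacts is fixed and the other is free, and this choice is part of the data.
\end{itemize}
The series $W_v$ is defined by the data at $v$. The rule for edges comes from the class $pt\otimes1+1\otimes pt$ of the diagonal of $\pb^1\times\pb^1$. The powers of $u$ match because $2g-2+l$ and $\kappa$ are additive. The class $c(\eb^\vee)$ is multiplicative because the Hodge bundle of a glued curve is an extension of a trivial bundle by the sum of the Hodge bundles of the pieces \cite[Proposition 3.1]{bou21}.

\smallskip
\noindent\textbf{(b) Mumford's relation} \cite[Section 5]{mum}. For $g>0$ we have $\lambda_g^2=0$.

\smallskip
\noindent\textbf{(c) The multiple cover formula} \cite[Theorem 5.1]{bp}. Let $\pi$ and $\varphi$ be the universal curve and the universal map for degree $w$ maps to $\pb^1|\infty$ with a single contact. Then
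\[
\sum_{g\geq0}u^{2g-1}\int_{[\overline M_g(\pb^1|\infty,(w))]^{vir}}(-1)^g\lambda_g\;c_{top}\big(R^1\pi_*\varphi^*\ol(-1)\big)=\frac{(-1)^{w-1}}{w\,s_w}.
\]
Let $A\subset X$ be a $(-1)$-curve meeting $Z$ transversally in one point. Maps of class $w[A]$ factor through $A$, and the normal bundle of $A$ contributes the obstruction bundle $R^1\pi_*\varphi^*\ol(-1)$. So the series above is $W$ for the class $w[A]$, with $n=0$ and a single free contact.

\subsection{Curves in the fibers of a ruling}

\begin{lemma}\label{lem:pencil}
Let $X\to\pb^1$ be a morphism such that, over a dense open set $U$, the pair $X|Z$ is a product $(F|F\cap Z)\times U$ with $F\cong\pb^1$. Take $d=w[F]$, with one contact of order $w$ for each of the $l\leq2$ points of $F\cap Z$, and assume $w=1$ if $l<2$. Suppose that there is exactly one point condition. Then $W=1/w$ if it is a fixed contact, and $W=1$ if it is an interior point.
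\end{lemma}

\begin{proof}
We have $\kappa(d)+l=2$ and $n+l-r=1$. So the genus $g$ term has weight $u^{2g}$ and insertion $(-1)^g\lambda_g$. Impose the point condition over $U$. There the moduli space is the product of $U$ and the moduli space for $F|F\cap Z$, and the trivial normal bundle of $F$ contributes the obstruction bundle $\eb^\vee$. This gives a second factor $\lambda_g$, so only $g=0$ contributes, by (b). In genus $0$ the only cover is $z\mapsto z^w$. It has $w$ automorphisms, and an interior point of $F$ has $w$ preimages.
\end{proof}

Let $\nl$ be a $\pb^1$-bundle over $\pb^1$ with fiber $F$ and two disjoint sections $Z^-$ and $Z^+$. Let $\wt\nl$ be its blow-up at a point of $Z^-$. The singular fiber of $\wt\nl$ consists of the exceptional curve $A^-$, which meets $Z^-$, and a $(-1)$-curve $A^+$, which meets $Z^+$. Both surfaces are taken relative to $Z^-\cup Z^+$, and on both $\kappa(d)=2\,d\cdot[F]$.

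\begin{lemma}\label{lem:vertices}
Consider $\nl$ with $n\leq1$, or $\wt\nl$ with $n=0$. If $W\neq0$, then we are in one of the following cases.
\begin{enumerate}
\item \emph{Tube:} $n=0$, $d=w[F]$, one fixed and one free contact. Here $W=1/w$.
\item \emph{Pointed tube:} $n=1$, $d=w[F]$, two contacts, both free. Here $W=1$.
\item \emph{Cap:} $n=0$, $d=w[A^\pm]$, a single contact, which is free. Here $W=(-1)^{w-1}/(ws_w)$.
\item \emph{Section:} $n=1$, $d\cdot[F]=1$, all contacts fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $d$ is effective, so $d\cdot[F]\geq0$. If $d\cdot[F]>0$, then \eqref{eq:dim} forces case (4). Otherwise every curve of class $d$ that we count lies in one fiber, and cannot meet two general point conditions. Thus $n+l-r\leq1$. Also $r\leq n+1$ by \eqref{eq:dim}, and adding the two inequalities gives $l\leq2$.

If $d=w[F]$, both sections carry a contact. Then $l=2$, both inequalities are equalities, and Lemma \ref{lem:pencil} gives (1) or (2). If $d$ is not a multiple of $[F]$, the curve lies in the singular fiber of $\wt\nl$ and meets no general point condition. Then $l=r\leq1$. The class $d=x[A^-]+y[A^+]$ has degree $x$ on $Z^-$ and $y$ on $Z^+$, so $xy=0$. Now (c) gives (3).
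\end{proof}

\subsection{Degeneration of a blow-up}

Choose a pair $X|Z$, a component $C$ of $Z$, a number $n$, and all contacts other than the fixed contacts on $C$. Let $W_d(\nu)$ be the series of class $d$ in which the fixed contacts on $C$ have orders $\nu$. Define a linear map $\langle\,\cdot\,\rangle^X_d:\Lambda\to\qb((u))$ by
\begin{equation}\label{eq:bracket}
\langle\pw_\nu\rangle^X_d=W_d(\nu)\prod_{w\in\nu}\frac{w}{s_w}.
\end{equation}

\begin{proposition}\label{prop:blowup}
Let $\wt X$ be the blow-up of $X$ at a point $x\in C$, with exceptional curve $A$. Take it relative to the strict transform of $Z$, with the same $n$ and the same chosen contacts. For all non-zero $d\in H_2(X;\zb)$, all $b\in\zb$ and all $f\in\Lambda$,
\[
\langle f\rangle^{\wt X}_{d-b[A]}=\langle\se_bf\rangle^X_d .
\]
\end{proposition}

\begin{proof}
We may take $f=\pw_\nu$. Blow up $X\times\ab^1$ along $C\times\{0\}$, and then along the strict transform of $\{x\}\times\ab^1$. This degenerates $\wt X$ to $X\cup\wt\nl$, where $C\subset X$ is glued to $Z^+$ and the strict transform of $C$ specializes to $Z^-$. The class $d-b[A]$ is determined by its push-forward $d$ to $X$ and its degree $b$ on the second exceptional divisor. Apply \eqref{eq:deg} with all points in $X$.

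By Lemma \ref{lem:vertices}, the vertices in $\wt\nl$ are tubes and caps. Their classes push forward to zero, and each has at most one edge. Since $\Gamma$ is connected and $d\neq0$, there is exactly one vertex in $X$, and its class is $d$. Caps of class $w[A^-]$ have no edge, so they do not occur.

Each leg on $Z^-$ therefore lies on a tube. The tube passes to the vertex in $X$ a contact of the same order and type, with factor $w\cdot\frac1w=1$. A cap of class $w[A^+]$ gives that vertex a fixed contact of order $w$, with factor $w\cdot\frac{(-1)^{w-1}}{ws_w}$. As $[F]\cdot[A^-]=0$ and $[A^+]\cdot[A^-]=1$, the orders of the caps form a partition $\rho$ of $b$. This partition determines $\Gamma$, and $\aut(\Gamma)=\aut(\rho)$. Hence
\[
W_{d-b[A]}(\nu)=\sum_{|\rho|=b}\frac{W_d(\nu\cup\rho)}{|\aut(\rho)|}\prod_{w\in\rho}\frac{(-1)^{w-1}}{s_w},
\]
where the sum is empty for $b<0$. By \eqref{eq:bracket} and \eqref{eq:newton}, this is the assertion.
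\end{proof}

\subsection{Contributions of the floors}

\begin{proposition}\label{prop:floors}
Suppose that all contacts are fixed, and let $\nu$ be the list of their orders.
\begin{enumerate}
\item For $\pb^2|E$ with $d=[L]$ and $n=0$, we have $W=s_1^{-1}\prod_{w\in\nu}s_w/w$.
\item For $\nl$ with $d\cdot[F]=1$ and $n=1$, we have $W=\prod_{w\in\nu}s_w/w$.
\end{enumerate}
Here the orders on each boundary component are assumed to add up to its intersection number with $d$.
\end{proposition}

\begin{proof}
(1) On $X_1'$, the class $[L]-[E_1]$ is the fiber class of a ruling of which $E$ is a section. The class $[L]-2[E_1]$ has negative degree on the fiber, so it is not effective. Proposition \ref{prop:blowup} and Lemma \ref{lem:pencil} give
\[
\langle\se_1^2\rangle_{[L]}=\langle\pw_1\rangle_{[L]-[E_1]}=s_1^{-1},\qquad
\langle\se_2\rangle_{[L]}=\langle1\rangle_{[L]-2[E_1]}=0 .
\]
So $\langle f\rangle_{[L]}=\epsilon(f)/s_1$ for every $f$ of degree $2$. Take $f=\pw_\nu$.

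(2) Say that $(\nl,Z^-,Z^+,d)$ has \emph{type} $(i,j)$ if $d\cdot[F]=1$, $d\cdot[Z^-]=i$ and $d\cdot[Z^+]=j$. Each type occurs exactly once up to isomorphism, namely for $[Z^-]^2=i-j$ and $d=[Z^+]+i[F]$. We can therefore define a bilinear form on $\Lambda$ by
\[
\langle\pw_{\alpha}\,|\,\pw_{\beta}\rangle=W\prod_{w\in\alpha\cup\beta}\frac{w}{s_w},
\]
where $W$ has type $(|\alpha|,|\beta|)$, one interior point, and fixed contacts $\alpha$ on $Z^-$ and $\beta$ on $Z^+$. Exchanging the sections shows that the form is symmetric.

Let $f$ and $f'$ be homogeneous of degrees $i$ and $j$, and let $b\geq1$. Start from type $(i+b,j)$, and consider the class $\wt d=d-b[A^-]$ on $\wt\nl$. Since $[A^-]+[A^+]=[F]$, we have $\wt d\cdot[A^+]=1-b$. Contracting $A^+$ presents $\wt\nl$ as the blow-up of another $\pb^1$-bundle at a point of $Z^+$, and $\wt d=d'-(1-b)[A^+]$ with $d'$ of type $(i,j+1-b)$. Proposition \ref{prop:blowup} computes the invariants of $\wt d$ from either contraction, so
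\[
\langle\se_bf\,|\,f'\rangle=\langle f\,|\,\se_{1-b}f'\rangle .
\]
The right-hand side is $\langle f|f'\rangle$ for $b=1$ and zero for $b\geq2$. In both cases it is $\epsilon(\se_b)\langle f|f'\rangle$. As the $\se_b$ generate $\Lambda$ and the form is symmetric, we get $\langle f|f'\rangle=\epsilon(f)\epsilon(f')\langle1|1\rangle$.

In type $(0,0)$ the surface is $\pb^1\times\pb^1$, and $d=[Z^\pm]$ is the fiber class of the other ruling. Lemma \ref{lem:pencil} gives $\langle1|1\rangle=1$. Hence $\langle\pw_\alpha|\pw_\beta\rangle=1$ for all $\alpha$ and $\beta$.
\end{proof}

\subsection{Floor diagrams from degeneration of the plane}\label{sec:plane}

\begin{lemma}\label{lem:plane}
Let $a>0$, $g'\geq0$, $|\mu_1|+|\mu_2|=2a$ and $n=a-1+g'+l(\mu_2)$. Then
\[
W^{\pb^2|E}_{a[L],n}(\mu_1,\mu_2)=|\aut(\mu_2)|\;s_1^{\,n+g'-1+l(\mu_1)}\,N_q^{\mu_1,\mu_2}(\pb^2,a[L],g').
\]
\end{lemma}

\begin{proof}
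Degenerate $n$ times to the normal cone of $E$. The result is a chain $\pb^2\cup\nl_n\cup\dots\cup\nl_1$ with $[Z_j^-]^2=4$ on each $\nl_j$, and $E$ specializes to $Z_1^-$. (For $n=0$ the chain is just $\pb^2$.) Apply \eqref{eq:deg} with the $j$-th point in $\nl_j$, and let $\Gamma$ be a graph with non-zero contribution. Give level $j$ to the vertices in $\nl_j$ and level $n+1$ to those in $\pb^2$. Close each leg with a source of level $0$, and orient everything upwards.

\emph{From graphs to diagrams.} By \eqref{eq:dim}, a vertex in $\pb^2$ has class $[L]$ and only fixed contacts. It has divergence $2$ and no outgoing edge. By Lemma \ref{lem:vertices}, the other vertices are sections, which have divergence $4$ and only fixed contacts, and tubes, pointed or not. Erase each tube by merging its two sides. This leaves a floor diagram $\dl$ of degree $a$.

Suppose that an edge of $\dl$ passes through $t$ tubes, of which $t'$ are pointed. These tubes have $t+t'$ free contacts, and the floors have none. An inner edge consists of $t+1$ edges of $\Gamma$, and an end consists of $t$ edges and one leg. Each edge of $\Gamma$ accounts for exactly one free contact. Hence $t'=1$ for an inner edge or an end with a free leg, and $t'=0$ for an end with a fixed leg.

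The $n$ points are thus in bijection with the floors of degree $2$, the inner edges and the ends with a free leg. So $n=V_2+I+l(\mu_2)$, and the genus of $\dl$ is $I-V_1-V_2+1=n-l(\mu_2)-a+1=g'$. Mark the source of the $j$-th fixed leg by $j$, and the element that carries the $j$-th point by $l(\mu_1)+j$. Since levels increase along oriented paths, this is a marking $m$ of type $(\mu_1,\mu_2)$.

\emph{From diagrams to graphs.} Take a marked diagram, and one of the $|\aut(\mu_2)|$ weight-preserving bijections between its free ends and the free legs. Put the floors of degree $1$ at level $n+1$. The marks prescribe the levels of the other floors and of the pointed tubes, compatibly with the orientation by Definition \ref{def:marking}(1). Insert an ordinary tube wherever an edge crosses any other level. The weights determine the classes. The types of the contacts propagate uniquely along each edge of $\dl$ from its pointed tube or fixed leg, and they arrive fixed at the floors. This inverts the previous construction. Each edge of $\dl$ carries a labeled point or a labeled fixed leg. So $\aut(\Gamma)$ is trivial, and every marked diagram comes from exactly $|\aut(\mu_2)|$ graphs.

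\emph{Contributions.} Along an edge of $\dl$ of weight $w$, the edges and tubes of $\Gamma$ contribute $w^{t+1}/w^{t-1}=w^2$ if it is inner, $w^t/w^{t-1}=w$ if it is a free end, and $w^t/w^t=1$ if it is a fixed end. By Proposition \ref{prop:floors}, the floors contribute $s_w/w$ for each incidence with an edge of weight $w$, and $s_1^{-1}$ for each floor of degree $1$. The product is
\[
s_1^{-V_1}\prod_{w\in\mu_1}\frac{s_w}{w}\prod_{w\in\mu_2}s_w\prod_{e\text{ inner}}s_{w(e)}^2
=s_1^{\,2I+l(\mu_2)-V_1+l(\mu_1)}\mult_q(\dl,m).
\]
By \eqref{eq:count}, the exponent is $n+g'-1+l(\mu_1)$.
\end{proof}

\subsection{Relative invariants of $X_k'$ and refined counts}

\begin{theorem}[{\cite[Theorem 3.17]{dh}}]\label{thm:main}
Let $k,g'\geq0$, and let $d\in H_2(X_k';\zb)$ satisfy $d\cdot[L]>0$ and $d\cdot[E]\geq0$. Let $(\mu_1,\mu_2)$ be an ordered partition of $d\cdot[E]$, and put $n=d\cdot[L]-1+g'+l(\mu_2)$. Then, with $q=e^{iu}$,
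\begin{multline*}
\sum_{g\geq g'}N_{g,d,n}^{X_k'|E}(g-g',\mu_1,\mu_2)\,u^{2g-2+l(\mu_1)+l(\mu_2)}\\
=u^{-d\cdot[L]}\,N_q^{\mu_1,\mu_2}(X_k',d,g')\left((-i)(q^{\frac12}-q^{-\frac12})\right)^{n+g'-1+l(\mu_1)}.
\end{multline*}
\end{theorem}

\begin{proof}
Write $d=a[L]-\sum b_i[E_i]$ and $f=\pw_{\mu_1}\se_{b_1}\cdots\se_{b_k}$. Form the brackets \eqref{eq:bracket} along $E$, with $n$ points and free contacts $\mu_2$. By \eqref{eq:WN} and Lemma \ref{lem:comb}, the theorem is equivalent to
\begin{equation}\label{eq:goal}
\langle\pw_{\mu_1}\rangle^{X_k'}_d=|\aut(\mu_2)|\,s_1^{\,n+g'-1}\,\Phi(f).
\end{equation}
Lemma \ref{lem:plane} is the case $k=0$. It says that the linear forms $\langle\,\cdot\,\rangle^{\pb^2}_{a[L]}$ and $|\aut(\mu_2)|\,s_1^{n+g'-1}\Phi$ agree on every $\pw_\nu$ with $|\nu|=2a-|\mu_2|$. The function $f$ is zero or homogeneous of that degree, so the two forms agree on $f$. Finally, $k$ applications of Proposition \ref{prop:blowup} give $\langle\pw_{\mu_1}\rangle^{X_k'}_d=\langle f\rangle^{\pb^2}_{a[L]}$. This proves \eqref{eq:goal}.
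\end{proof}

\begin{remark}
Multiple covers of $(-1)$-curves do contribute to the degeneration in Proposition \ref{prop:blowup}, and they are what enforces condition (4) of Definition \ref{def:marking}. For the class $[L]-2[E_1]$, two simple caps contribute $1/(2s_1)$ and one double cap contributes $-1/(2s_1)$. This is the vanishing of $\se_2=\frac12(\pw_1^2-\pw_2)$ in one variable.
\end{remark}

\appendix

\section{A computation}\label{sec:app}

We illustrate Lemma \ref{lem:comb} for $a=4$, $g'=0$ and $\mu_2=\emptyset$. There are two kinds of skeleta. In the first, two floors of degree $2$ are joined by an edge of weight $w\leq4$. In the second, a floor of degree $2$ is joined to two floors of degree $1$ by edges of weights $w,w'\leq2$, ordered by their marks. Hence
\[
\Phi(f)=\sum_{w=1}^4[w]_q^2\coef_{(4+w,\,4-w)}(f)+\sum_{w,w'=1}^2[w]_q^2[w']_q^2\coef_{(4+w+w',\,2-w,\,2-w')}(f).
\]
For $d=4[L]-\sum_{i=1}^6[E_i]$ and $\mu_1=(1,1)$ we have $f=\pw_1^8$, whose coefficients are multinomial coefficients. We obtain
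\begin{align*}
N_q^{(1,1),\emptyset}(X_6',d,0)&=\big(56+28[2]_q^2+8[3]_q^2+[4]_q^2\big)+\big(56+16[2]_q^2+[2]_q^4\big)\\
&=[2]_q^4+[4]_q^2+8[3]_q^2+44[2]_q^2+112 .
\end{align*}
This is the value found by recursion in \cite[Appendix A]{dh}. For $d=4[L]-2\sum_{i=1}^3[E_i]$ and $\mu_1=(1,1)$ we have $f=\pw_1^2\se_2^3$ and $\Phi(f)=1$. This is as expected, since a Cremona transformation turns these quartics into conics through five points.

\begin{thebibliography}{99}

\bibitem{ab} H. Arg\"uz and P. Bousseau, \emph{BPS polynomials and Welschinger invariants}, arXiv:2506.02770.

\bibitem{bg} F. Block and L. G\"ottsche, \emph{Refined curve counting with tropical geometry}, Compos. Math. \textbf{152} (2016), 115--151.

\bibitem{bg2} F. Block and L. G\"ottsche, \emph{Fock spaces and refined Severi degrees}, Int. Math. Res. Not. (2016); arXiv:1409.4868.

\bibitem{bou18} P. Bousseau, \emph{On an example of quiver DT/relative GW correspondence}, arXiv:1811.02448.

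\bibitem{bou19} P. Bousseau, \emph{Tropical refined curve counting from higher genera and lambda classes}, Invent. Math. \textbf{215} (2019), 1--79.

\bibitem{bou20} P. Bousseau, \emph{The quantum tropical vertex}, Geom. Topol. \textbf{24} (2020), 1297--1379.

\bibitem{bou21} P. Bousseau, \emph{Refined floor diagrams from higher genera and lambda classes}, Selecta Math. (N.S.) \textbf{27} (2021); arXiv:1904.10311.

\bibitem{bru} E. Brugall\'e, \emph{Floor diagrams relative to a conic, and GW-W invariants of Del Pezzo surfaces}, Adv. Math. \textbf{279} (2015), 438--500.

\bibitem{bm} E. Brugall\'e and G. Mikhalkin, \emph{Enumeration of curves via floor diagrams}, C. R. Math. Acad. Sci. Paris \textbf{345} (2007), 329--334.

\bibitem{bp} J. Bryan and R. Pandharipande, \emph{Curves in Calabi-Yau threefolds and topological quantum field theory}, Duke Math. J. \textbf{126} (2005), 369--396.

\bibitem{cp} Y. Cooper and R. Pandharipande, \emph{A Fock space approach to Severi degrees}, Proc. Lond. Math. Soc. \textbf{114} (2017); arXiv:1210.8062.

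\bibitem{dh} Y. Ding and J. Hu, \emph{Refined floor diagrams relative to a conic and Caporaso-Harris type formula}, arXiv:2509.06004.

\bibitem{fm} S. Fomin and G. Mikhalkin, \emph{Labeled floor diagrams for plane curves}, J. Eur. Math. Soc. \textbf{12} (2010), 1453--1496.

\bibitem{gps} M. Gross, R. Pandharipande and B. Siebert, \emph{The tropical vertex}, Duke Math. J. \textbf{153} (2010), 297--362.

\bibitem{lr} A.-M. Li and Y. Ruan, \emph{Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds}, Invent. Math. \textbf{145} (2001), 151--218.

\bibitem{li} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. \textbf{60} (2002), 199--293.

\bibitem{mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{mum} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and Geometry II, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 271--328.

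\end{thebibliography}

\end{document}
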